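\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\textbf{\large WELL-POSEDNESS FOR THE INTERMEDIATE LONG WAVE HIERARCHY\\ AND BENJAMIN-ONO TYPE EQUATIONS OF ARBITRARY ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider, on the real line, the equations $\p_tu=\p_xK(u)$ of order $n\ge3$ in which $K$ is built from $u$ by products, $\p_x$ and the operator $D\coth(hD)$, $0<h\le\infty$. Under two conditions on the linear and quadratic terms, and without integrability, we prove local well-posedness in $H^s(\R)$ for $s>\frac{n-2}4$. The Hamiltonian equations of this class are globally well-posed in the energy space for data of any size. This applies to the higher-order intermediate long wave equation of Craig, Guyenne and Kalisch. The flow of order $n$ in the intermediate long wave hierarchy is globally well-posed for $s\ge\frac12\lfloor n/2\rfloor$. For fourth-order Benjamin-Ono type equations, the known range $s>\frac72$ becomes $s>\frac12$. The proof combines a correction term for the high-high interactions with a gauge transformation of Tao's type, whose coefficient depends on the frequency.
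\end{abstract}

\section{Introduction}

This paper concerns the initial value problem (IVP) for \textbf{higher-order equations of intermediate long wave (ILW) and Benjamin-Ono (BO) type}
\begin{equation}\label{eq}
\p_tu=\p_xK(u),\qquad u(0,x)=u_0(x),\qquad t,x\in\R,
\end{equation}
where $u$ is real-valued. To describe $K$, fix a depth $0<h\le\infty$ and let $M=m(D)$, where $D=-i\p_x$ and
\[
m(\xi)=m_h(\xi)=\xi\coth(h\xi),\qquad m_\infty(\xi)=|\xi|.
\]
In infinite depth $M=\mathcal H\p_x$, with $\mathcal H$ the Hilbert transform. A \emph{monomial} is an expression obtained from $u$ by taking products and applying $\p_x$ and $M$, such as $M(u\,\p_xMu)$. Its \emph{degree} is the number of factors $u$, its \emph{order} is the number of operators, and its \emph{weight} is the sum of the two. We fix an integer $n\ge3$ and let $K$ be a real linear combination of monomials of weight at most $n$. Sorting by degree,
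\[
K(u)=Lu+K_2(u,u)+K_{\ge3}(u),
\]
where $L=\lambda(D)$ and $K_2$ has a symmetric symbol $k_2(\xi_1,\xi_2)$. We assume:
\begin{itemize}
\item[(H1)] $\lambda$ is real, and $\lambda(\xi)=c_0|\xi|^{n-1}+O(|\xi|^{n-2})$ as $|\xi|\to\infty$, with $c_0\ne0$;
\item[(H2)] $k_2(0,\xi)$ is real for all $\xi$.
\end{itemize}
The second condition excludes terms such as $u|D|^{n-1}u$ from the equation, which are backward parabolic where $u$ has the wrong sign. Nothing is required of $K_{\ge3}$.

Let $\ell\ge1$ be an integer. By an \emph{energy of order $\ell$} we mean a real linear combination $E(u)$ of integrals $\int\mathsf A(u)\mathsf B(u)\,dx$, where $\mathsf A,\mathsf B$ are monomials of total weight at most $\ell+2$, whose quadratic part is
\[
\int u\,e(D)u\,dx,\qquad e\ \text{real and even},\quad e(\xi)=c|\xi|^\ell+O(|\xi|^{\ell-1}),\quad c\neq0.
\]
We call \eqref{eq} \emph{Hamiltonian} if $K=\nabla E$ for an energy of order $n-1$. Then (H1) and (H2) hold, and smooth solutions conserve $E$ and $\int u^2dx$ (see Subsection \ref{sec:global}).

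We have three examples in mind. The first is the higher-order ILW equation
\begin{equation}\label{CGK}
\p_tu=\p_x\big(bMu+a_1M^2u+a_2\p_x^2u+cu^2+d(2uMu+M(u^2))\big),\qquad a_1\ne a_2,
\end{equation}
which Craig, Guyenne and Kalisch \cite{CGK} derived for internal waves in a two-layer fluid of finite depth. It is Hamiltonian, with $n=3$. The second is the family of fourth-order BO type equations studied by Tanaka \cite{Tan4}, in which $h=\infty$ and
\begin{equation}\label{4BO}
\begin{aligned}
K(u)={}&\mathcal H\p_x^3u+c_1u\p_x^2u+c_2(\p_xu)^2+c_3(\mathcal H\p_xu)^2+c_4\mathcal H(u\mathcal H\p_x^2u)\\
&+c_5\mathcal H(u^2\p_xu)+c_6u\mathcal H(u\p_xu)+c_7u^2\mathcal H\p_xu-u^4.
\end{aligned}
\end{equation}
It belongs to our class for all real $c_j$, because Cotlar's identity gives $\mathcal H(u\mathcal H\p_x^2u)=M(uMu)+\frac12(\p_xu)^2-\frac12(Mu)^2$.

The third example is the ILW hierarchy. For $h<\infty$, define a formal series $\gamma=\sum_{j\ge1}\tau^j\gamma_j(u)$ by
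\begin{equation}\label{back}
\tau^{-1}(e^\gamma-1)+(M-i\p_x)\gamma=2u,
\end{equation}
and let $E_\ell$ be the real part of the integral of the terms of degree at least two in $\gamma_{\ell+2}$. These functionals are conserved by smooth solutions of the ILW equation $\p_tu=\p_x(Mu+u^2)$; see Satsuma, Ablowitz and Kodama \cite{SAK}, and also \cite{CLO}. The flow of order $n$ in the hierarchy is \eqref{eq} with $K=\nabla E_{n-1}$.

The main difficulty is the quadratic term, which contains $n-1$ derivatives. Pilod \cite{Pil} showed that the flow maps of the third-order BO and ILW models are not $C^2$ in any $H^s(\R)$, so one cannot iterate around the free flow. In infinite depth and for $n=3$, the model of \cite{CGK} was shown to be well-posed for $s\ge2$ by Linares, Pilod and Ponce \cite{LPP}, and for $s\ge1$ by Molinet and Pilod \cite{MP}. Santana \cite{San} recently obtained well-posedness in the energy space for its coupling with a Schr\"odinger equation. For the integrable third-order BO equation, lower regularity was reached by Gassot \cite{Gas} on the torus and by Wan \cite{Wan} on the line.

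Less is known in finite depth or at higher order. The expectation that the theory of \cite{MP} extends to \eqref{CGK} is stated in \cite{MP} and again in Saut's survey \cite{Sau}. For \eqref{4BO}, Tanaka \cite{Tan4} proved local well-posedness for $s>\frac72$, on the line and the torus, by modified energies. This is two derivatives above the energy space $H^{3/2}$, and global solutions were obtained there only for the integrable coefficients. We know of no well-posedness result in Sobolev spaces for the higher flows of the ILW hierarchy, or for non-integrable BO type equations of order $n\ge5$.

Our main result treats all orders and depths together. The space $X^s_T\subset C([0,T];H^s)$ is defined in Subsection \ref{sec:spaces}. For $u\in X^s_T$, the expression $K(u)$ means the distributional limit of $K(P_{\le N}u)$, which exists by Proposition \ref{prop:multi}.

\begin{theorem}\label{thm:local}
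Let $n\ge3$ and $0<h\le\infty$, assume {\rm(H1)} and {\rm(H2)}, and let $\frac{n-2}4<s_0\le s$. For every $R>0$ there is $T>0$, independent of $s$, such that for each $u_0\in H^s(\R)$ with $\|u_0\|_{H^{s_0}}\le R$ the IVP \eqref{eq} has a unique solution $u\in X^s_T$. The map $u_0\mapsto u$ is continuous from this subset of $H^s$ into $X^s_T$.

Moreover, if two such data satisfy $u_0-\tilde u_0=\p_xW_0$ with $W_0\in L^\infty$, then
\begin{equation}\label{lip}
\|u-\tilde u\|_{X^s_T}\le C\big(\|u_0-\tilde u_0\|_{H^s}+\|W_0\|_{L^\infty}\big),
\end{equation}
where $C$ is uniform for data in bounded subsets of $H^s$.
\end{theorem}

Since $\frac{n-2}4$ lies below the energy regularity, conservation laws give global solutions.

\begin{theorem}\label{thm:global}
In each of the following cases \eqref{eq} is globally well-posed in $H^s(\R)$, with no restriction on the size of the data:
\begin{itemize}
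\item[(i)] the equation is Hamiltonian and $s\ge\frac{n-1}2$;
\item[(ii)] the equation is the flow of order $n$ in the ILW hierarchy and $s\ge\frac12\lfloor n/2\rfloor$.
\end{itemize}
\end{theorem}

In particular, \eqref{CGK} is locally well-posed for $s>\frac14$ and globally for $s\ge1$. The equations \eqref{4BO} are locally well-posed for $s>\frac12$, and the Hamiltonian ones are globally well-posed for $s\ge\frac32$.

\begin{remark}
For odd $n$, the exponent $\frac{n-2}4$ is the one found by Gr\"unrock \cite{Gru} for the modified KdV hierarchy, which has no quadratic terms. A classical example shows that no method giving $C^3$ dependence on the high frequencies can lower it for the whole class. Take $K=M^{n-1}u+M^{n-3}(u^3)$ and $\widehat u_0=\delta^{-1/2}N^{-s}1_{N\le|\xi|\le N+\delta}$, with $\delta$ a small multiple of $N^{-(n-2)/2}$. Near frequency $N$ the cubic resonance function is $O(N^{n-2}\delta^2)$, so the cubic Picard term has $H^s$ norm $\gtrsim tN^{\frac{n-2}2-2s}$ for $0<t\le1$. We make no claim about the endpoint, or about mere continuity below it.
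\end{remark}

We start from the strategy of \cite{San}, which builds on \cite{Kwon,MP,Tao}. Losses of derivatives are cancelled by correction terms, the low-high interaction is removed by exponentiating a primitive $F$ of the solution, and solutions are first compared when their low frequencies agree.

The gauge $e^{i\kappa F}$ with constant $\kappa$ used in those works is not enough here, for the following heuristic reason. Set $\omega(\xi)=\xi\lambda(\xi)$. A wave of frequency $\xi$ crossing a slowly varying background acquires the phase $\kappa(\xi)F(x)$, where
\[
\kappa(\xi)=-\frac{2\xi k_2(0,\xi)}{\omega'(\xi)-\omega'(0)}=\operatorname{sgn}(\xi)\Big(\kappa_0+\frac{\kappa_1}{|\xi|}+\cdots\Big).
\]
In finite depth, or with lower-order terms, $\kappa_1\ne0$ in general. In unit time the wave travels a distance $|\xi|^{n-1}$, over which $F$ may vary by $|\xi|^{(n-1)/2}$. Hence the second term of the phase is unbounded as soon as $n>3$.

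We therefore use the whole function $\kappa(\xi)$, and the gauge becomes a Fourier integral operator. We prove smoothing and maximal function estimates for it, in the manner of Kenig, Ponce and Vega \cite{KPV}, and use it as a parametrix for the paralinearized equation. The estimates survive complex perturbations of the coefficient which have a bounded primitive. Cauchy's inequality then gives the estimate for differences with no loss of derivatives.

Frequency dependent gauges were introduced by Herr, Ionescu, Kenig and Koch \cite{HIKK} for the dispersion generalized BO equation. Parametrices with a phase linear in the potential appear in the work of Rodnianski and Tao \cite{RT}. The division of the quadratic term between a gauge and a normal form in the sense of Shatah \cite{Sha} follows Ifrim and Tataru \cite{IT}.

We reduce to small data by scaling. If $u$ solves \eqref{eq} and $0<\mu\le1$ is a power of two, then
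\begin{equation}\label{scale}
u_\mu(t,x)=\mu u(\mu^nt,\mu x)
\end{equation}
solves the equation obtained by replacing $h$ with $h/\mu$ and multiplying each monomial of weight $j$ by $\mu^{n-j}$. Also $\|u_\mu(0)\|_{H^{s_0}}\le\mu^{1/2}\|u_0\|_{H^{s_0}}$. From Section 2 to Subsection \ref{sec:lip} we work with the rescaled equation on the time interval $[0,1]$, and keep the notation $h,K,\lambda,\omega$. We take $\mu\le\mu_0$, with $\mu_0$ small depending on the original equation. All constants are uniform in $\mu$. We may assume $h\ge1$, and (H1) gives
\begin{equation}\label{omega}
\big|\lambda(\xi)-c_0|\xi|^{n-1}\big|\lesssim\mu\la\xi\ra^{n-2},\qquad
\big|\p_\xi^j\big(\omega(\xi)-c_0\xi|\xi|^{n-1}\big)\big|\lesssim_j\mu|\xi|^{n-1-j}\quad(|\xi|\ge\tfrac14).
\end{equation}

Section 2 contains the function spaces and the symbol and linear estimates. In Section 3 we construct the correction term and estimate the nonlinear remainders. Section 4 develops the gauge transformation, and Section 5 proves the two theorems.

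\section{Notations and preliminaries}

\subsection{Notations}

Decreasing $s_0$ if necessary, we write
\[
s_0=\tfrac{n-2}4+\theta,\qquad0<\theta\le\tfrac1{16}.
\]
We put $\Lambda=\p_t-L\p_x=\p_t-i\omega(D)$. The function $\omega$ is real and odd.

The letters $N,N',N_j$ denote dyadic numbers $\ge1$. Let $0\le\psi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $P_{\le N}=\psi(D/N)$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We abbreviate $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$. For $N\ge2$ we also use two real even cutoffs at scale $N$:
\begin{itemize}
\item $\chi_N$ equals $1$ for $N/2\le|\xi|\le2N$ and is supported in $N/3\le|\xi|\le3N$;
\item $\rho_N$ equals $1$ for $N/4\le|\xi|\le4N$ and is supported in $N/5\le|\xi|\le5N$.
\end{itemize}
For a function $A(t,x,\xi)$ we define
\[
|A|_N(t,x)=\sup_{\xi\in\operatorname{supp}\chi_N}\ \sum_{j=0}^3N^j|\p_\xi^jA(t,x,\xi)|.
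\]

The kernel $\check p$ of a multiplier is normalized by $p(D)f(x)=\int\check p(y)f(x+y)dy$. A multilinear operator has \emph{size} $C$ if it has the form $\int\prod_jf_j(x+y_j)\,d\nu(y)$, where the measure $\nu$ has total variation $\lesssim C$. Such an operator obeys H\"older's inequality, with constant $\lesssim C$, in all mixed Lebesgue norms. Sizes multiply under composition.

\subsection{Function spaces}\label{sec:spaces}

For complex-valued functions on $[0,1]\times\R$ define
\begin{align*}
\|w\|_{S_N}&=\|w\|_{L^\infty_tL^2_x}+N^{\frac{n-1}2}\|w\|_{L^\infty_xL^2_t}+N^{-\frac n4}\|w\|_{L^2_xL^\infty_t},\\
\|f\|_{S_N^*}&=\inf_{f=f'+f''}\big(N^{-\frac{n-1}2}\|f'\|_{L^1_xL^2_t}+N^{\frac n4}\|f''\|_{L^2_xL^1_t}\big),\\
\|G\|_{Z_N}&=\inf_{G=G'+G''}\big(N^{-\frac{n-2}4}\|G'\|_{L^2_{t,x}}+N^{\frac n2}\|G''\|_{L^\infty_xL^1_t}\big).
\end{align*}
These norms are monotone in the absolute value and invariant under translations in $x$. Comparable values of $N$ give equivalent norms. For $\sigma\ge0$ we use the Banach spaces with norms
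\[
\|w\|_{X^\sigma}^2=\sum_NN^{2\sigma}\|w_N\|_{S_N}^2,\qquad
\|f\|_{Y^\sigma}=\sum_NN^{\sigma+\frac\theta2}\|f_N\|_{S_N^*},\qquad
\|G\|_Z=\sup_NN^{2\theta}\|G_{\le N}\|_{Z_N}.
\]
Elements of $X^\sigma$ are also required to lie in $C([0,1];H^\sigma)$. The space $X^\sigma_T$ is defined in the same way on $[0,T]$. Primitives are measured by
\[
\|V\|_{\cV}=\|V\|_{L^\infty_{t,x}}+\|\p_xV\|_{X^{s_0}}+\|\Lambda V\|_Z.
\]
Since $\frac n4-s_0=\frac12-\theta$, the inequalities of Bernstein and H\"older give
\begin{gather}
\sum_{N'\le N}\|u_{N'}\|_{L^2_xL^\infty_t}\lesssim N^{\frac12-\theta}\|u\|_{X^{s_0}},\qquad
\|u_N\|_{L^\infty_{t,x}}\lesssim N^{\frac12-s_0}\|u\|_{X^{s_0}},\label{basic}\\
\|Gw\|_{L^2_xL^1_t}\le N^{-\frac n4}\|G\|_{Z_N}\|w\|_{S_N},\qquad
\|rw\|_{S_N^*}\le N^{1-n}\|r\|_{L^1_xL^\infty_t}\|w\|_{S_N}.\label{holder}
\end{gather}

\subsection{Symbol estimates}

The symbol $m$ is not uniformly smooth at the origin, so we treat it as a separate variable. We call $p(\eta,\xi)$ \emph{$N$-regular} if
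\[
p(\eta,\xi)=q\big(\eta/N,\ \xi/N,\ m(\eta)/N\big),
\]
with $q$ in a fixed bounded subset of $C_c^\infty(\R^3)$. Products of $N$-regular symbols are $N$-regular. We also define the divided resonance function
\[
d(\eta,\xi)=\frac{\omega(\xi+\eta)-\omega(\xi)}\eta-\lambda(\eta).
\]

\begin{lemma}\label{lem:symb}
\begin{itemize}
\item[(a)] An $N$-regular symbol can be written as $\iint e^{i(z\eta+y\xi)}k(z,y)\,dzdy$, where $|k(z,y)|\lesssim_jN^2\la Nz\ra^{-2}\la Ny\ra^{-j}$ for every $j$.
\item[(b)] On functions with frequencies $\lesssim N$, the multilinear operator given by a monomial of order $j$ has size $N^j$.
\item[(c)] On the set where $|\xi|$ and $|\xi+\eta|$ both lie in $[2^{-12}N,2^{12}N]\cap[\frac12,\infty)$, the function $N^{n-1}/d$ coincides with an $N$-regular symbol.
\end{itemize}
\end{lemma}

\begin{proof}
The function $m_h(N\eta)/N=m_{hN}(\eta)$ is convex, $1$-Lipschitz and bounded by $1+|\eta|$. Hence $q(\eta,\xi,m_{hN}(\eta))$ has compact support, and its derivatives $\p_\eta^i\p_\xi^j$ with $i\le2$ are measures of bounded mass. This proves (a). In the same way $P_{\le N}M$ has size $N$, and (b) follows by composition.

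For (c), first replace $\omega$ by $c_0\xi|\xi|^{n-1}$. The resulting function $d_0$ is continuous and homogeneous of degree $n-1$. We have $d_0(0,\xi)=nc_0|\xi|^{n-1}$ and $|\eta d_0|=|c_0|((\alpha+\alpha')^n-\alpha^n-\alpha'^n)$, where $\alpha,\alpha'$ are the two smallest of $|\eta|,|\xi|,|\xi+\eta|$. So $d_0\neq0$ when $\xi(\xi+\eta)\ne0$, and $|d_0|\sim N^{n-1}$ on our set. By \eqref{omega}, the same holds for $d$ if $\mu_0$ is small.

On this set, the difference quotient in $d$ is $N^{n-1}$ times a uniformly smooth function of $(\eta/N,\xi/N)$. For small $\eta/N$ this is seen by writing it as $\int_0^1\omega'(\xi+\tau\eta)d\tau$. The term $\lambda(\eta)$ is a polynomial in $\eta$ and $m(\eta)$. Thus $d/N^{n-1}$ coincides with an $N$-regular symbol. It remains to compose it with a smooth function that vanishes near $0$ and equals $1/y$ on the range of $d/N^{n-1}$.
\end{proof}

\subsection{Linear estimates}

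Let $N\ge2$. Let $\kappa$ be real with $|\kappa^{(j)}|\lesssim_jN^{-j}$, and let $\Phi$ be real with $\|\Phi'\|_{L^\infty}$ sufficiently small. For a measurable amplitude $A$, of class $C^3$ in $\xi$ and supported in $\xi\in\operatorname{supp}\chi_N$, put
\[
T_A(t)v(x)=\frac1{\sqrt{2\pi}}\int e^{i(x\xi+t\omega(\xi)+\kappa(\xi)\Phi(x))}A(t,x,\xi)\widehat v(\xi)\,d\xi.
\]
The function $\Phi$ may be unbounded, and $A$ needs no regularity in $(t,x)$.

\begin{lemma}\label{lem:osc}
If $|A|_N,|A'|_N\lesssim1$ and $t_0\in[0,1]$, then
\begin{align}
\|T_A(t)v\|_{S_N}&\lesssim\|v\|_{L^2},\label{hom}\\
\Big\|\int_{t_0}^tT_A(t)T_{A'}(t')^*f(t')\,dt'\Big\|_{S_N}&\lesssim\log N\,\|f\|_{S_N^*}.\label{inh}
\end{align}
\end{lemma}

\begin{proof}
The kernel $\mathcal K$ of $T_A(t)T_{A'}(t')^*$ is an oscillatory integral with phase
\[
\Psi(\xi)=(x-y)\big(\xi+p\,\kappa(\xi)\big)+(t-t')\omega(\xi),\qquad|p|\le\|\Phi'\|_{L^\infty}.
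\]
Put $r=|x-y|$ and $\tau=N^{n-1}|t-t'|$, and let $C$ be large. If $r\ge C\tau$ or $r\le\tau/C$, then $|\Psi'|\gtrsim r+\tau$ and $|\Psi^{(j)}|\lesssim(r+\tau)N^{1-j}$, and we integrate by parts twice. Otherwise $|\Psi''|\gtrsim r/N$, and van der Corput's lemma applies. Together with the trivial bound, this gives
\begin{equation}\label{ker}
|\mathcal K|\lesssim N\la Nr\ra^{-1/2}\ \text{ always},\qquad|\mathcal K|\lesssim N\la Nr\ra^{-2}\ \text{ if }r\ge C\tau.
\end{equation}
For $t=t'$, Schur's test gives the $L^\infty_tL^2_x$ bound in \eqref{hom}. Next, $\sup_{t,t'}|\mathcal K|$ is dominated by a function of $x-y$ with integral $\lesssim N^{n/2}$. The $TT^*$ argument then gives the $L^2_xL^\infty_t$ bound.

For the smoothing estimate write $A(t,x,\xi)=\int_{-3N}^{\xi}\p_\xi A(t,x,\zeta)d\zeta$. Then
\[
|T_A(t)v(x)|\lesssim\frac1N\int_{-3N}^{3N}\Big|\int_{\xi>\zeta,\ \xi\in\operatorname{supp}\chi_N}e^{it\omega(\xi)}e^{i(x\xi+\kappa(\xi)\Phi(x))}\widehat v(\xi)\,d\xi\Big|\,d\zeta.
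\]
For fixed $x$ and $\zeta$, the inner integral has $L^2_t$ norm $\lesssim N^{-(n-1)/2}\|v\|_{L^2}$, by Plancherel's theorem and $|\omega'|\sim N^{n-1}$. This proves \eqref{hom}.

By duality, \eqref{inh} holds without the logarithm if the integral is taken over a fixed interval. So we may take $t_0=0$. For disjoint time intervals $I$ we have
\begin{equation}\label{l2}
\Big\|\sum_I1_Iw_I\Big\|_{S_N}^2\lesssim\sum_I\|w_I\|_{S_N}^2,\qquad\sum_I\|1_If\|_{S_N^*}^2\lesssim\|f\|_{S_N^*}^2,
\end{equation}
the second by Minkowski's inequality. As in \cite{CK}, bisect $[0,1]$ repeatedly, stopping at length $N^{-n}$. If $t'<t$ are not in the same smallest interval, they lie in the left and right halves of exactly one dyadic interval. By \eqref{l2}, each of the $n\log_2N$ generations contributes $\lesssim\|f\|_{S_N^*}$.

If $t,t'$ lie in the same smallest interval $I$, then \eqref{ker} bounds the contribution by $1_I(t)H_I(x)$, where $H_I=N\la N\cdot\ra^{-2}*\int_I|f|dt'$. By Young's inequality and $|I|=N^{-n}$,
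\[
\|1_IH_I\|_{S_N}\lesssim\|H_I\|_{L^2}+N^{-1/2}\|H_I\|_{L^\infty}\lesssim\|1_If\|_{S_N^*}.
\]
We sum over $I$ using \eqref{l2}.
\end{proof}

\section{Multilinear estimates and the correction term}

\subsection{Multilinear estimates}

\begin{prop}\label{prop:multi}
Let $\mathcal T=\sum_{N_1,\dots,N_k}\mathcal T_{N_1,\dots,N_k}(u^1_{N_1},\dots,u^k_{N_k})$, and write $N_*=\max_jN_j$.
\begin{itemize}
\item[(a)] If $k\ge2$ and each $\mathcal T_{N_1,\dots,N_k}$ has size $N_*^{n-k}$, then the series converges in distributions and $\|\mathcal T\|_Z\lesssim\prod_j\|u^j\|_{X^{s_0}}$.
\item[(b)] If $k\ge3$ and each $\mathcal T_{N_1,\dots,N_k}$ has size $N_*^{n+1-k}$, then for $\sigma\ge s_0$ the series converges in $Y^{\sigma+\theta}$ and
\[
\|\mathcal T\|_{Y^{\sigma+\theta}}\lesssim_\sigma\sum_i\|u^i\|_{X^\sigma}\prod_{j\ne i}\|u^j\|_{X^{s_0}}.
\]
\end{itemize}
\end{prop}

\begin{proof}
We order the frequencies as $N_1\ge\dots\ge N_k$, normalize the $X^{s_0}$ norms, and use \eqref{basic}.

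(a) Fix $N$. For $N_1\lesssim N$, place the first factor in $L^\infty_xL^2_t$, the second in $L^2_xL^\infty_t$ and the others in $L^\infty$. After summation over $N_2,\dots,N_k$, the $L^2_{t,x}$ norm is
\[
\lesssim N_1^{n-k}N_1^{-\frac{n-1}2-s_0}N_1^{\frac12-\theta}N_1^{\frac{k-2}2}\le N_1^{\frac{n-2}4-2\theta}.
\]
The exponent is positive, so the sum over $N_1\lesssim N$ is $\lesssim N^{\frac{n-2}4-2\theta}$.

A term with $N_1\gg N$ contributes to $P_{\le N}\mathcal T$ only if $N_2\sim N_1$. We place the first two factors in $L^\infty_xL^2_t$ and the others in $L^\infty$. The $L^\infty_xL^1_t$ norm is $\lesssim N_1^{-1-2s_0}=N_1^{-\frac n2-2\theta}$, which sums to $N^{-\frac n2-2\theta}$. Thus the series for $P_{\le N}\mathcal T$ converges absolutely in $Z_N$, with bound $N^{-2\theta}$. Convergence in distributions follows, since the dyadic pieces of a test function decay rapidly.

(b) Let $N\lesssim N_1$ be the output frequency. We claim that
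\begin{equation}\label{dy}
\|P_N\mathcal T_{N_1,\dots,N_k}(u^1_{N_1},\dots,u^k_{N_k})\|_{S_N^*}\lesssim N_1^{-2\theta}\|u^1_{N_1}\|_{S_{N_1}}.
\end{equation}
Each factor after the third costs at most $N_1^{1/2}$ in $L^\infty$ and lowers the size by a factor $N_1$. So it suffices to take $k=3$. If $N\sim N_1$, we use the $L^1_xL^2_t$ norm, with the second and third factors in $L^2_xL^\infty_t$. The resulting constant is
\[
N_1^{-\frac{n-1}2}\,N_1^{n-2}\,N_1^{-\frac{n-1}2}\,N_1^{1-2\theta}=N_1^{-2\theta}.
\]
If $N\ll N_1$, then $N_2\sim N_1$. We use the $L^2_xL^1_t$ norm, with the first two factors in $L^\infty_xL^2_t$ and the third in $L^2_xL^\infty_t$. The constant is now
\[
N^{\frac n4}\,N_1^{n-2}\,N_1^{-(n-1)-s_0}\,N_1^{\frac12-\theta}\le N_1^{-2\theta}.
\]
This proves \eqref{dy}. Multiplying by $N^{\sigma+3\theta/2}$ and summing, we arrive at the convergent series $\sum_{N_1}N_1^{-\theta/2}\log^k(2N_1)\|u^1\|_{X^\sigma}$.
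\end{proof}

By Lemma \ref{lem:symb}(b), part (a) applies to $K(u)-Lu$ and part (b) applies to $\p_xK_{\ge3}(u)$.

\subsection{The correction term}

Let $J=2^{10}$, and call a pair $(N_1,N_2)$ \emph{balanced} if $J^{-1}<N_1/N_2<J$. Define
\[
K^{lh}(u,w)=2\sum_{N\ge J}K_2(u_{\le N/J},w_N),\qquad\Pi_uw=\p_xK^{lh}(u,w),\qquad\cL_u=\Lambda-\Pi_u.
\]
Let $K^{hh}(u)$ be the sum of $K_2(u_{N_1},u_{N_2})$ over balanced pairs with $N_1,N_2\ge2$. Let $K^{ll}(u)$ be the finite sum over the other balanced pairs. Then \eqref{eq} reads
\begin{equation}\label{para}
\cL_uu=\p_xK^\flat(u),\qquad K^\flat=K^{hh}+K^{ll}+K_{\ge3}.
\end{equation}
To remove $K^{hh}$, let $B(u,v)$ be the sum, over the same pairs as in $K^{hh}$, of the bilinear multiplier
\[
b(\xi_1,\xi_2)=\frac{k_2(\xi_1,\xi_2)}{d(\xi_1+\xi_2,-\xi_2)}
\]
applied to $(u_{N_1},v_{N_2})$. Since $\omega$ is odd,
\begin{equation}\label{res}
(\xi_1+\xi_2)\,d(\xi_1+\xi_2,-\xi_2)=\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2).
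\end{equation}
In particular $B$ is symmetric. By Lemma \ref{lem:symb}, each of its terms has size $N_1^{-1}$.

\begin{prop}\label{prop:corr}
Let $\sigma\ge s_0$. Let $u\in X^\sigma$ and $G\in Z$ satisfy $\Lambda u=\p_xG$ and $\|u\|_{X^{s_0}}+\|G\|_Z\lesssim\e\le1$. Put
\begin{equation}\label{zf}
z=B(u,u),\qquad f=\Pi_uz-2B(u,\p_xG)+\p_x\big(K^{ll}(u)+K_{\ge3}(u)\big).
\end{equation}
Then
\begin{equation}\label{corr}
\cL_uz+f=\p_xK^\flat(u),\qquad\|z\|_{X^{\sigma+\theta}}+\|f\|_{Y^{\sigma+\theta}}\lesssim_\sigma\e\|u\|_{X^\sigma}.
\end{equation}
Moreover, \eqref{zf} defines a finite sum of bounded multilinear maps, of degree at least two, from $X^\sigma\times Z$ to $X^{\sigma+\theta}\times Y^{\sigma+\theta}$.
\end{prop}

\begin{proof}
Consider the term of $B(u,v)$ with frequencies $N_1\sim N_2$ and output frequency $N\lesssim N_1$. Since $\|w\|_{S_N}\lesssim(N_1/N)^{n/4}\|w\|_{S_{N_1}}$, its $S_N$ norm is
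\[
\lesssim N_1^{-1}(N_1/N)^{\frac n4}\|u_{N_1}\|_{S_{N_1}}\|v_{N_2}\|_{L^\infty}\lesssim N^{-\frac n4}N_1^{-\sigma-\theta}\|u\|_{X^\sigma}\|v\|_{X^{s_0}}.
\]
After multiplication by $N^{\sigma+\theta}$ this is summable, which gives the bound for $z$.

The terms of $(u,G)\mapsto B(u,\p_xG)$ have size $1$. By \eqref{holder}, their $S_N^*$ norms are $\lesssim N_1^{-2\theta}\|G\|_Z\|u_{N_1}\|_{S_{N_1}}$, and we sum as after \eqref{dy}. In $\Pi_uB(u,u)$ all frequencies are $\lesssim N_1$, where $N_1\sim N_2$ are the frequencies of the inputs of $B$. Its dyadic terms are therefore trilinear of size $\sum_{N\lesssim N_1}N^{n-1}N_1^{-1}\sim N_1^{n-2}$. Proposition \ref{prop:multi}(b) applies to it and to $\p_xK_{\ge3}$. The term $K^{ll}$ has bounded frequencies and is estimated by H\"older's inequality.

Finally, $u_N$ is bounded and $\p_tu_N\in L^\infty_xL^1_t$, so the product rule applies to each term of $z$. By \eqref{res} it gives $\Lambda z=\p_xK^{hh}(u)+2B(u,\p_xG)$, all series being convergent in distributions. This is the identity in \eqref{corr}.
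\end{proof}

\section{A priori estimates for the paralinearized equation}

In this section the coefficient of $\cL_u$ has the form
\begin{equation}\label{coef}
u=\varphi+\p_xV,\qquad\|\varphi\|_{L^2}+\|V\|_{\cV}\le\e\le\e_0.
\end{equation}
Here $\varphi=\varphi(x)$ is real with spectrum in $[-2,2]$, while $V$ may be \emph{complex-valued}. We set
\[
\Phi(x)=\int_0^x\varphi,\qquad F=\Phi+V,\qquad G=\Lambda V-L\varphi.
\]
Then $\p_xF=u$, $\p_tF=Lu+G$ and $\Lambda u=\p_xG$. Moreover
\begin{equation}\label{F}
\|\Phi'\|_{L^\infty}+\|u\|_{X^{s_0}}+\|G\|_Z\lesssim\e,\qquad|F(t,x+y)-F(t,x)|\lesssim\e|y|^{1/2}.
\end{equation}

Let $a(\eta,\xi)$ be the symbol of $(u,w)\mapsto\Pi_uw$. It is $2i(\eta+\xi)k_2(\eta,\xi)$ times a real smooth cutoff supported in $|\xi|\ge512$, $|\eta|\le|\xi|/256$. We use only the following properties, the last of which comes from (H2):
\begin{equation}\label{adm}
\operatorname{supp}a\subset\{|\xi|\ge8,\ |\eta|\le|\xi|/128\},\quad N^{1-n}\rho_N(\xi)a(\eta,\xi)\text{ is $N$-regular},\quad a(0,\xi)\in i\R.
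\end{equation}
They also hold for $-a(\eta,-\xi-\eta)$, the symbol in the transposed equation.

\subsection{Gauge transformation}

Fix $N\ge2$. By Lemma \ref{lem:symb}(c), the symbol
\[
\beta(\eta,\xi)=-\rho_N(\xi)\frac{a(\eta,\xi)}{d(\eta,\xi)}
\]
is $N$-regular. It is supported in $|\eta|\le N$, and $\beta(0,\xi)=i\kappa(\xi)$ with $\kappa$ real and $|\kappa^{(j)}|\lesssim N^{-j}$. By Lemma \ref{lem:symb}(a), the multiplier $\beta(D,\xi)$ has a kernel $k_\beta(z,\xi)$ with $|k_\beta|_N(z)\lesssim N\la Nz\ra^{-2}$. The exponent of the gauge is
\[
\Theta(t,x,\xi)=\beta(D,\xi)F=\int k_\beta(z,\xi)F(t,x+z)\,dz.
\]
By \eqref{F}, this integral converges and $|\Theta-i\kappa F|_N\lesssim\e$. Hence
\begin{equation}\label{split}
\Theta=i\kappa(\xi)\Phi(x)+\Theta^\flat,\qquad|\Theta^\flat|_N\lesssim\e.
\end{equation}
In particular $\operatorname{Re}\Theta$ is bounded. We also have
\[
\p_x\Theta=\beta(D,\xi)u_{\le N},\qquad\p_t\Theta=L\p_x\Theta+g,\qquad g:=\beta(D,\xi)G_{\le N}.
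\]
Put $\Delta_y=\Theta(t,x+y,\xi)-\Theta(t,x,\xi)$. From \eqref{F} and \eqref{basic},
\begin{equation}\label{Delta}
|\Delta_y|_N\lesssim\e|y|^{1/2},\qquad\big\||\Delta_y|_N\big\|_{L^2_xL^\infty_t}\lesssim\e|y|N^{\frac12-\theta}.
\end{equation}
Since $\operatorname{Re}\Delta_y$ is bounded, the chain rule and the first of these bounds give
\begin{equation}\label{exp}
|e^{\Delta_y}-1|_N\lesssim\la y\ra|\Delta_y|_N,\qquad|e^{\Delta_y}-1-\Delta_y|_N\lesssim\la y\ra|\Delta_y|_N^2.
\end{equation}

The next lemma is the main cancellation. In it, multipliers act on bounded functions through their integrable kernels.

\begin{lemma}\label{lem:gauge}
For $\xi\in\operatorname{supp}\chi_N$ let $e_\xi=\exp(ix\xi+it\omega(\xi)+\Theta)$. Then
\[
\cL_u\rho_N(D)e_\xi=r\,e_\xi+\rho_N(D)(g\,e_\xi),
\]
where $\||r|_N\|_{L^1_xL^\infty_t}\lesssim\e^2N^{n-1-2\theta}$ and $\||g|_N\|_{Z_N}\lesssim\e N^{-2\theta}$.
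\end{lemma}

\begin{proof}
The bound for $g$ follows from $|g|_N\lesssim N\la N\cdot\ra^{-2}*|G_{\le N}|$. Let $p_\xi(\zeta)=\rho_N(\zeta)(\omega(\zeta)-\omega(\xi))$, and let $k_a(z,y)$ be the kernel of $a(\eta,\zeta)\rho_N(\zeta)$. Since $e_\xi(t,x+y)=e_\xi(t,x)e^{iy\xi}e^{\Delta_y}$, the stated identity holds with
\begin{align*}
r={}&-i\int e^{iy\xi}\check p_\xi(y)e^{\Delta_y}dy+\int e^{iy\xi}\check\rho_N(y)(L\p_x\Theta)(t,x+y,\xi)e^{\Delta_y}dy\\
&-\iint e^{iy\xi}k_a(z,y)u_{\le N}(t,x+z)e^{\Delta_y}dzdy.
\end{align*}
Replace $e^{\Delta_y}$ by $1+\Delta_y$ in the first integral and by $1$ in the other two. The function $\Delta_y$ is obtained from $\p_x\Theta$ by the multiplier $(e^{iy\eta}-1)/(i\eta)$. Also $p_\xi(\xi)=0$, and $\rho_N(\xi+\eta)=1$ on the spectrum of $\p_x\Theta$. So the three terms become
\[
-\big(d(D,\xi)+L\big)\p_x\Theta+L\p_x\Theta-a(D,\xi)u.
\]
This is zero by the choice of $\beta$.

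Therefore $r$ is given by the same three integrals, with $e^{\Delta_y}-1-\Delta_y$ in the first and $e^{\Delta_y}-1$ in the others. Their kernels satisfy
\[
|e^{iy\xi}\check p_\xi|_N\lesssim\frac{N^{n+1}}{\la Ny\ra^{10}},\qquad|e^{iy\xi}\check\rho_N|_N\lesssim\frac N{\la Ny\ra^{10}},\qquad\int|e^{iy\xi}k_a|_N\,dz\lesssim\frac{N^n}{\la Ny\ra^{10}}.
\]
Since $N^{1-n}\lambda(\eta)\beta$ is $N$-regular, $\||L\p_x\Theta|_N\|_{L^2_xL^\infty_t}\lesssim\e N^{n-1}N^{\frac12-\theta}$. By \eqref{Delta}, \eqref{exp} and the Cauchy-Schwarz inequality in $x$, each integral contributes $\lesssim N^{n-2}(\e N^{\frac12-\theta})^2$ to $\||r|_N\|_{L^1_xL^\infty_t}$.
\end{proof}

\subsection{Solution of the paralinearized equation}

Write $\cD^\sigma=H^\sigma\times Y^\sigma$ for the space of data.

\begin{prop}\label{prop:lin}
There is $\e_0>0$ such that the following holds under \eqref{coef}. For all $\sigma\ge0$, $t_0\in[0,1]$ and $(w_0,f)\in\cD^\sigma$, the problem
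\[
\cL_uw=f,\qquad w(t_0)=w_0,
\]
has a unique solution in $C([0,1];L^2)$. It satisfies $\|w\|_{X^\sigma}\lesssim_\sigma\|(w_0,f)\|_{\cD^\sigma}$.
\end{prop}

\begin{proof}
For $N\ge2$ put
\[
U_N(t,t')=\rho_N(D)T_A(t)T_{A'}(t')^*,\qquad A=\chi_Ne^{\Theta^\flat},\quad A'=\chi_Ne^{-\overline{\Theta^\flat}}.
\]
By \eqref{split}, Lemma \ref{lem:osc} applies to these amplitudes. For $N=1$ put $U_1(t,t')=e^{i(t-t')\omega(D)}P_{\le2}$. Its kernel is $O(\la x\ra^{-2})$, as in Lemma \ref{lem:symb}(a), so the same estimates follow from Young's inequality. Define
\[
\mathcal U(w_0,f)=\sum_N\Big(U_N(t,t_0)P_Nw_0+\int_{t_0}^tU_N(t,t')f_N(t')\,dt'\Big).
\]
The summand with index $N\geq2$ has frequencies $\sim N$. Hence $\mathcal U:\cD^\sigma\to X^\sigma$ is bounded; the factor $N^{\theta/2}$ in the $Y^\sigma$ norm absorbs the logarithm. Continuity in time of the homogeneous terms follows from the maximal estimate and dominated convergence. Continuity of the integral terms, and the usual formula for their time derivative, hold for test functions in place of $f_N$ and extend to $S_N^*$ by density.

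Define the error $\mathcal E$ by
\[
\big(\mathcal U(w_0,f)(t_0),\ \cL_u\mathcal U(w_0,f)\big)=(I+\mathcal E)(w_0,f).
\]
The term $N=1$ produces no error, because $a=0$ for $|\xi|<8$. For $N\ge2$ there are two kinds of error, both with frequencies $\sim N$.

The first comes from equal times. The operator $U_N(t,t)P_N-P_N$ is the composition of $\rho_N(D)$, the operator with kernel
\[
\frac1{2\pi}\int e^{i(x-y)\xi}\big(e^{\Theta(t,x,\xi)-\Theta(t,y,\xi)}-1\big)\chi_N(\xi)^2d\xi,
\]
and $P_N$. By \eqref{Delta}, \eqref{exp} and three integrations by parts, this kernel is $\lesssim\e N^{1/2}\la N(x-y)\ra^{-3/2}$, uniformly in $t$. So the operator has norm $\lesssim\e N^{-1/2}$ on $L^2$ and on $S_N^*$.

The second comes from Lemma \ref{lem:gauge}, which gives
\[
\cL_uU_N(t,t')=\Big(|r|_N\,T_{Ar/|r|_N}(t)+\rho_N(D)\,|g|_N\,T_{Ag/|g|_N}(t)\Big)T_{A'}(t')^*,
\]
with the convention $0/0=0$. Lemma \ref{lem:osc} applies to the normalized amplitudes. By \eqref{holder}, multiplication by $|r|_N$ or $|g|_N$ maps $S_N$ to $S_N^*$ with norm $\lesssim\e N^{-2\theta}$. The $S_N^*$ norm of this error is therefore
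\[
\lesssim\e N^{-2\theta}\big(\|P_Nw_0\|_{L^2}+\log N\,\|f_N\|_{S_N^*}\big).
\]

Summing over $N$, we obtain $\|\mathcal E\|_{\cD^\sigma\to\cD^{\sigma+\theta}}\lesssim_\sigma\e$. Choose $\e_0$ so that $\|\mathcal E\|_{\cD^0\to\cD^0}\le\frac12$. Then $I+\mathcal E$ is invertible on $\cD^0$. The identity $(I+\mathcal E)^{-1}=I-\mathcal E(I+\mathcal E)^{-1}$ shows, in steps of length $\theta$, that the inverse is bounded on every $\cD^\sigma$. The function $w=\mathcal U(I+\mathcal E)^{-1}(w_0,f)$ is the required solution.

For uniqueness, let $w\in C([0,1];L^2)$ solve the problem with zero data. By Bernstein's inequality $\Pi_uw\in C([0,1];H^{-n})$, so $w\in C^1([0,1];H^{-n})$. The construction above used only \eqref{adm}. Hence, for any $t_1$ and $v_1\in H^\infty$, the transposed homogeneous equation has a solution $v\in C^1([0,1];H^\infty)$ with $v(t_1)=v_1$. The integral $\int wv\,dx$ is constant, so $\int w(t_1)v_1dx=0$. Thus $w=0$.
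\end{proof}

We denote the solution with $t_0=0$ by $\cS_{\varphi,V}(w_0,f)$.

\subsection{Dependence on the coefficient}

\begin{prop}\label{prop:dep}
Let $\sigma\ge0$, and consider the coefficients \eqref{coef} with $\e\le\e_0/2$. The operator $\cS_{\varphi,V}:\cD^\sigma\to X^\sigma$ is strongly continuous in $(\varphi,V)$, and
\begin{equation}\label{dep}
\|\cS_{\varphi,V}-\cS_{\varphi,\tilde V}\|_{\cD^\sigma\to X^\sigma}\lesssim_\sigma\|V-\tilde V\|_{\cV}.
\end{equation}
\end{prop}

\begin{proof}
By the uniform bounds and density, it suffices to consider data $\mathbf d=(w_0,f)$ with bounded frequencies. These lie in every $\cD^\sigma$. For any two coefficients satisfying \eqref{coef}, uniqueness gives
\begin{equation}\label{resolv}
\cS_{\varphi,V}\mathbf d-\cS_{\tilde\varphi,\tilde V}\mathbf d=\cS_{\varphi,V}\big(0,\Pi_{u-\tilde u}\cS_{\tilde\varphi,\tilde V}\mathbf d\big).
\end{equation}
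Bernstein's inequality gives the crude bound $\|\Pi_vw\|_{Y^\sigma}\lesssim\|v\|_{L^\infty_tL^2_x}\|w\|_{X^{\sigma+2n}}$. Strong continuity follows.

Now let $\|V_1\|_{\cV}=1$. By \eqref{resolv} and strong continuity, the map $\zeta\mapsto\cS_{\varphi,V+\zeta V_1}\mathbf d$ is complex differentiable on $|\zeta|<\e_0/2$, with values in $X^\sigma$. By Proposition \ref{prop:lin} it is bounded there by $C_\sigma\|\mathbf d\|_{\cD^\sigma}$. Cauchy's inequality bounds its derivative at $0$ by $2\e_0^{-1}C_\sigma\|\mathbf d\|_{\cD^\sigma}$. Integrating along the segment from $V$ to $\tilde V$ gives \eqref{dep}.
\end{proof}

\section{Well-posedness for the equation \eqref{eq}}

\subsection{Solutions with small data}\label{sec:small}

We write the datum as $u_0=\varphi+\p_xV_0$, with $\varphi$ as in Section 4 and $V_0$ real, and assume
\begin{equation}\label{data}
\|\varphi\|_{L^2}+\|V_0\|_{L^\infty}+\|\p_xV_0\|_{H^{s_0}}\le\e_1.
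\end{equation}
The \emph{standard decomposition} is $\varphi=P_1u_0$, $V_0=\p_x^{-1}(1-P_1)u_0$. For it, the left side of \eqref{data} is $\lesssim\|u_0\|_{H^{s_0}}$.

We first explain how to recover a primitive. Suppose that $v\in X^{s_0}$ and $H\in Z$ satisfy $\Lambda v=\p_xH$ and $v(0)=u_0$. Put
\begin{equation}\label{W}
W=V_0+\int_0^t(Lv+H)\,dt',
\end{equation}
where the integral is taken on each dyadic piece. Then $v=\varphi+\p_xW$ and $\Lambda W=L\varphi+H$. The function $P_1W$ is bounded, because $\|P_1H\|_{L^\infty_xL^1_t}\lesssim\|H\|_Z$. The function $(1-P_1)W=\p_x^{-1}(1-P_1)(v-\varphi)$ is bounded by the Cauchy-Schwarz inequality. Thus
\begin{equation}\label{prim}
\|W\|_{\cV}\lesssim\|\varphi\|_{L^2}+\|V_0\|_{L^\infty}+\|v\|_{X^{s_0}}+\|H\|_Z.
\end{equation}
This estimate is linear, so it also applies to differences.

Let $\|V\|_{\cV}\le C_0\e_1$ and $\e=(C_0+1)\e_1\le\e_0/2$. Define $u$ and $G$ as in Section 4, and $z$ and $f$ by \eqref{zf}. Set
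\begin{equation}\label{iter}
v=z+\cS_{\varphi,V}\big(u_0-z(0),f\big),\qquad H=K^{lh}(u,v)+K^\flat(u).
\end{equation}
By \eqref{corr}, $\cL_uv=\p_xK^\flat(u)$, which is the same as $\Lambda v=\p_xH$. Also $v(0)=u_0$. We define $\Gamma(V)=W$ by \eqref{W}.

Propositions \ref{prop:corr} and \ref{prop:lin} give $\|v\|_{X^{s_0}}\lesssim\e_1+\e^2$, and Proposition \ref{prop:multi}(a) then gives $\|H\|_Z\lesssim\e^2$. For differences, we use that $z,f,H$ are multilinear of degree at least two, and we apply \eqref{dep} to data of norm $\lesssim\e$. With \eqref{prim}, this yields
\[
\|\Gamma(V)\|_{\cV}\le C(\e_1+\e^2),\qquad\|\Gamma(V)-\Gamma(\tilde V)\|_{\cV}\le C\e\|V-\tilde V\|_{\cV},
\]
where $C$ does not depend on $C_0$. Take $C_0=2C$ and then $\e_1$ small. Then $\Gamma$ is a contraction of the ball, with constant $\frac12$.

At the fixed point we have $v=u$, so $u$ solves \eqref{para}, that is, \eqref{eq}. It is real, since $\Gamma$ commutes with complex conjugation. By \eqref{iter} and \eqref{corr},
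\[
\|u\|_{X^{\sigma'}}\lesssim_\sigma\|u_0\|_{H^{\sigma'}}+\e\|u\|_{X^\sigma},\qquad s_0\le\sigma\le\sigma'\le\sigma+\theta.
\]
For $\sigma=\sigma'=s_0$ the last term is absorbed. Finitely many further steps give
\begin{equation}\label{pers}
\|u\|_{X^s}\lesssim_s\|u_0\|_{H^s},\qquad s\ge s_0.
\end{equation}
The number $\e_1$ does not depend on $s$. In particular, data in $H^\infty$ give solutions in $C^1([0,1];H^\infty)$.

Conversely, let $u$ be any solution with $\|u\|_{X^{s_0}}$ sufficiently small. Use the standard decomposition, and define $V$ by \eqref{W} with $v=u$ and $H=K(u)-Lu$. By Proposition \ref{prop:multi}(a) and \eqref{prim}, $V$ lies in the ball. By the uniqueness in Proposition \ref{prop:lin}, $\Gamma(V)=V$. Hence small solutions are determined by their data.

\subsection{Lipschitz bound and continuous dependence}\label{sec:lip}

Consider two data satisfying \eqref{data}, with maps $\Gamma,\tilde\Gamma$ and fixed points $V,\tilde V$. The contraction property gives
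\begin{equation}\label{fp}
\|V-\tilde V\|_{\cV}\le2\|\Gamma(V)-\tilde\Gamma(V)\|_{\cV}.
\end{equation}

Assume first that $\varphi=\tilde\varphi$. By \eqref{iter} and \eqref{prim}, the right side of \eqref{fp} is $\lesssim\|u_0-\tilde u_0\|_{H^{s_0}}+\|V_0-\tilde V_0\|_{L^\infty}$. Let the data lie in a bounded subset of $H^s$, and let $s_0\le\sigma\le\sigma'\le\min(\sigma+\theta,s)$. We subtract the identities \eqref{iter} at the two fixed points. By \eqref{pers} and Propositions \ref{prop:corr} and \ref{prop:dep},
\[
\|u-\tilde u\|_{X^{\sigma'}}\lesssim\|u_0-\tilde u_0\|_{H^s}+\|u-\tilde u\|_{X^\sigma}+\|V-\tilde V\|_{\cV}.
\]
By induction,
\begin{equation}\label{lip0}
\|u-\tilde u\|_{X^s}\lesssim\|u_0-\tilde u_0\|_{H^s}+\|V_0-\tilde V_0\|_{L^\infty}.
\end{equation}

Now let $\tilde u_0\to u_0$ in $H^s$, with no condition on the low frequencies, and use the standard decompositions. For fixed $V$, the strong continuity in Proposition \ref{prop:dep} and the multilinear estimates give $\tilde\Gamma(V)\to\Gamma(V)$. By \eqref{fp}, $\tilde V\to V$ in $\cV$, and so $\tilde u\to u$ in $X^{s_0}$. If $\tilde u\to u$ in $X^\sigma$, then $(\tilde z,\tilde f)\to(z,f)$ in $X^{\sigma+\theta}\times Y^{\sigma+\theta}$. By \eqref{iter} and strong continuity, $\tilde u\to u$ in $X^{\min(\sigma+\theta,s)}$. After finitely many steps, $\tilde u\to u$ in $X^s$.

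\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We return to the original equation. Given $R$, choose $\mu\le\mu_0$ so small that the standard decomposition of $u_\mu(0)$ satisfies \eqref{data} with $\e_1/2$ whenever $\|u_0\|_{H^{s_0}}\le R$. Undoing \eqref{scale}, we obtain existence and continuous dependence with $T=\mu^n$.

For uniqueness, let $u\in X^{s_0}_T$ be any solution, and take a possibly smaller dyadic $\mu$. For $N\ge2$, a change of variables gives
\[
N^{s_0}\|P_Nu_\mu\|_{S_N}\le\mu^{\frac12-\frac n4+s_0}(N/\mu)^{s_0}\|P_{N/\mu}u\|_{S_{N/\mu}},
\]
with the right side taken on $[0,T]$. The exponent of $\mu$ equals $\theta$. For $N=1$, Bernstein's inequality and \eqref{basic} give
\[
\|P_1u_\mu\|_{S_1}\lesssim\mu^{1/2}\|P_{\le1/\mu}u\|_{L^2_xL^\infty_t}\lesssim\mu^\theta\|u\|_{X^{s_0}_T}.
\]
Thus $\|u_\mu\|_{X^{s_0}}\lesssim\mu^\theta\|u\|_{X^{s_0}_T}$. By Subsection \ref{sec:small}, two solutions with the same datum agree on $[0,\mu^n]$, where $\mu$ depends only on their norms and on $T$. Repeating the argument covers $[0,T]$.

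To prove \eqref{lip}, divide the segment from $\tilde u_0$ to $u_0$ into $k$ equal parts. After rescaling, consecutive data differ by the derivative of $k^{-1}W_0(\mu\,\cdot)$. Use the standard decomposition for the first of them. For the second, keep the same $\varphi$ and add $k^{-1}W_0(\mu\,\cdot)$ to $V_0$. For large $k$ both satisfy \eqref{data}, and by uniqueness the solutions do not depend on the decomposition. Summing the $k$ estimates \eqref{lip0} gives \eqref{lip}.
\end{proof}

\begin{remark}
For $s>\frac{3n-2}4$, uniqueness holds in the whole of $C([0,T];H^s)$. Indeed, for such a solution Lemma \ref{lem:symb}(b) and Bernstein's inequality give $\|\p_tu_N\|_{L^\infty_tL^2_x}\lesssim N^{n-s}$. Combining Bernstein's inequality with
\[
\|u_N\|_{L^2_xL^\infty_t}^2\le\|u_N(0)\|_{L^2}^2+2\|u_N\|_{L^2_{t,x}}\|\p_tu_N\|_{L^2_{t,x}},
\]
we get $\|u_N\|_{S_N}\lesssim N^{\frac n2-s}$. So $u\in X^{s_0}_T$ for some $s_0>\frac{n-2}4$. For \eqref{4BO} this range is $s>\frac52$.
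\end{remark}

\subsection{Global well-posedness}\label{sec:global}

\begin{lemma}\label{lem:glob}
Suppose that the $H^\infty$ solutions of \eqref{eq} conserve the $L^2$ norm and an energy $E$ of order $\ell>\frac{n-2}2$. Then \eqref{eq} is globally well-posed in $H^s$ for $s\ge\ell/2$, and its solutions are bounded in $H^{\ell/2}$.
\end{lemma}

\begin{proof}
A term of $E$ of degree $k\ge3$ has order at most $\ell+2-k$. In its dyadic decomposition the two highest frequencies are comparable. We place these two factors in $L^2$ and apply Bernstein's inequality to the others. By Lemma \ref{lem:symb}(b), the term is
\[
\lesssim\|u\|_{L^2}^{k-2}\sum_NN^{\ell+2-k+\frac{k-2}2}\|u_N\|_{L^2}^2\lesssim\|u\|_{L^2}^{k-2}\|u\|_{H^{\frac\ell2-\frac14}}^2.
\]
The multilinear form of this estimate shows that $E$ is continuous on $H^{\ell/2}$. By interpolation and Young's inequality, it also gives
\[
\|u\|_{H^{\ell/2}}^2\lesssim|E(u)|+C(\|u\|_{L^2}).
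\]
Apply Theorem \ref{thm:local} with $s_0\le\ell/2$. By approximation with smooth data, its solutions conserve $E$ and the $L^2$ norm. Their $H^{s_0}$ norm therefore stays bounded, and the theorem can be iterated with a fixed time step. Negative times are reached by replacing $K$ with $-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
(i) Let $E$ be an energy of order $n-1$. Its gradient is computed by moving the operators off one factor by duality, so $K=\nabla E$ is a combination of monomials of weight at most $n$. We have $\lambda=2e$, which gives (H1). If $e_3$ is the symmetric symbol of the cubic part of $E$, then $k_2(0,\xi)=3e_3(0,\xi,-\xi)$. Since $E$ is real, the conjugate of this number is $3e_3(0,-\xi,\xi)$, and (H2) follows by symmetry. Smooth solutions conserve $E$ because $\int K\p_xK\,dx=0$. They conserve $\int u^2dx$ because $E$ is translation invariant. Lemma \ref{lem:glob} applies with $\ell=n-1$.

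(ii) By \eqref{back} and induction, $\gamma_j$ is a complex combination of monomials of weight $j$. The linear and quadratic parts of $\gamma$ satisfy
\[
\big(1+\tau(M-i\p_x)\big)\gamma^{(1)}=2\tau u,\qquad\big(1+\tau(M-i\p_x)\big)\gamma^{(2)}=-\tfrac12(\gamma^{(1)})^2.
\]
Under the integral sign an outermost $M$ becomes $1/h$ and an outermost $\p_x$ gives zero. Hence the quadratic symbol of $E_\ell$ is the coefficient of $\tau^\ell$ in
\[
-2\,(1+\tau/h)^{-1}\big(1+\tau(m(\xi)+\xi)\big)^{-1}\big(1+\tau(m(\xi)-\xi)\big)^{-1}.
\]
This coefficient is $-2(-2|\xi|)^\ell+O(|\xi|^{\ell-1})$, so $E_\ell$ is an energy of order $\ell$.

These energies commute for the bracket $\{E,E'\}=\int\nabla E\,\p_x\nabla E'dx$. This is classical (see \cite{LR}), and we include a short argument. Put $Q=\{E_\ell,E_{n-1}\}$. Both energies commute with the ILW Hamiltonian, so $Q$ does too, by the Jacobi identity. The quadratic part of $Q$ is zero. If $Q\ne0$, let $q$ be the continuous symmetric symbol of its nonzero part of lowest degree $k\ge3$. The terms of degree $k$ in the commutation relation give
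\[
q(\xi_1,\dots,\xi_k)\sum_{j=1}^k\xi_jm(\xi_j)=0\qquad\text{when }\xi_1+\dots+\xi_k=0.
\]
The sum is real analytic on this hyperplane. It is not identically zero, because $\xi m(\xi)$ is not additive. Hence $q=0$, a contradiction.

The flow of order $n$ therefore conserves the $L^2$ norm and every $E_\ell$. We conclude by Lemma \ref{lem:glob} with $\ell=\lfloor n/2\rfloor$.
\end{proof}

\end{document}
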